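\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
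\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf g}
\newcommand{\sn}{\mathsf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Finite-time blow-up in active suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic model of Saintillan and Shelley for a dilute suspension of swimmers in a three-dimensional Stokes flow, without diffusion. Smooth solutions are global when the particles do not swim, and it has been asked whether they remain so when they do. We show that the answer is no. For pushers as well as pullers, and for every elongated shape, there are smooth nonnegative initial data for which the concentration becomes infinite at one point in finite time. Such data are dense among all smooth nonnegative data for the scale-invariant norm $L^3$. In particular they accumulate at the uniform state, even when it is linearly stable.

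The singularity is produced by an infinite sequence of beams of swimmers. Each beam is almost unaffected by its own flow, but this flow traps the next beam, compresses it and focuses it at a much smaller scale. The proof combines a finite-dimensional control problem, which gives exact focusing, with a dispersive estimate for the self-interaction of a thin converging shell.
\end{abstract}

\maketitle
\tableofcontents

\section{Singularities in active suspensions}

Regularity for a kinetic equation results from a competition between free transport, which spreads the particles, and the self-generated force, which may gather them. For the three-dimensional Vlasov--Poisson system smooth solutions are global \cite{Pf}, although well-aimed data produce densities as large as one wishes \cite{BCP,Zh}. In that system the force is one derivative smoother than the density and preserves volume in phase space. Neither property holds for suspensions of swimmers. The purpose of this paper is to prove that the standard kinetic model of such suspensions forms singularities.

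\subsection{The model}
Let $\Psi(t,x,p)\ge0$ be the distribution of swimmers with position $x\in\TT^3_L$ and orientation $p\in\bbS^2$, and let $u(t,x)$ be the mean-free fluid velocity. The system of Saintillan and Shelley \cite{SS} is
\begin{equation}\label{SS}
\begin{aligned}
&\pa_t\Psi+(U_0p+u)\cdot\nabla_x\Psi+\nabla_p\cdot\big(\bbP_{p^\perp}[\bbA(u)p]\,\Psi\big)=\nu\Delta_p\Psi,\\
&-\Delta u+\nabla\pi=\alpha\nabla\cdot\sigma,\qquad\nabla\cdot u=0,\qquad\sigma=\int_{\bbS^2}\Psi\,p\otimes p\dd p .
\end{aligned}
\end{equation}
Here $\bbP_{p^\perp}=\mathrm I-p\otimes p$, and $\bbA(u)=\gamma E(u)+W(u)$ is built from the symmetric and skew parts of $\nabla u$, so that
\[
\bbA(u)p=\tfrac{1+\gamma}2\,(p\cdot\nabla)u-\tfrac{1-\gamma}2\,\nabla(u\cdot p).
\]
The swimming speed is $U_0$, and the rotational diffusivity is $\nu$. The activity $\alpha$ is negative for pushers and positive for pullers. The shape parameter $\gamma\in[-1,1]$ is positive for elongated particles and equals $1$ for rods. We write $\rho=\int\Psi\dd p$ for the concentration.

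For $U_0=0$ one recovers the Doi model, whose smooth solutions are global \cite{Co,OT}. As noted in \cite[Section 1.1]{CDG1}, the argument of \cite{Co} covers $\nu\ge0$ and both signs of $\alpha$. For swimmers, global weak solutions were constructed in \cite{CL} after adding diffusion in $x$. Near the incoherent state $\Psi=1/4\pi$, linear mixing was established in \cite{AO,CDG1}. Nonlinear stability for $\nu>0$ was proved in \cite{AO} with diffusion in $x$, and in \cite{CDG2} without it.

Coti Zelati, Dietert and G\'erard-Varet \cite[Section 1.1]{CDG1} raise the global well-posedness of \eqref{SS} for $U_0\neq0$ as an open problem, and single out the case $\nu=0$. This is the case we settle.

\subsection{Breakdown of smooth solutions: main results}
Smooth data give rise to a unique maximal smooth solution, see Lemma~\ref{lem:local}. Its lifespan can be finite.

\begin{theorem}[\textbf{Finite-time blow-up}]\label{thm1}
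Let $\nu=0$, $U_0>0$, $\alpha\neq0$ and $\gamma\in(-1,1]\setminus\{0\}$. Let $\bar\Psi\in C^\infty(\TT_L^3\times\bbS^2)$ be nonnegative, $x_0\in\TT^3_L$ and $\eps>0$. There is a nonnegative $\Psi^{in}\in C^\infty(\TT^3_L\times\bbS^2)$ with
\[
\Psi^{in}=\bar\Psi\quad\text{for }|x-x_0|\ge\eps,\qquad\|\Psi^{in}-\bar\Psi\|_{L^3(\TT^3_L\times\bbS^2)}\le\eps,
\]
such that the smooth solution of \eqref{SS} starting from $\Psi^{in}$ has lifespan $T_*\le\eps$, and
\[
\limsup_{t\to T_*}\|\rho(t)\|_{L^\infty}=\infty,\qquad\int_0^{T_*}\|\nabla u(t)\|_{L^\infty}\dd t=\infty .
\]
\end{theorem}

\begin{theorem}[\textbf{Nature of the singularity}]\label{thm2}
The solution in Theorem~\ref{thm1} can be chosen with the following properties.
\begin{enumerate}
\item[(i)] For every $a<1$, $\ \limsup_{t\to T_*}(T_*-t)^a\|\rho(t)\|_{L^\infty}=\infty$.
\item[(ii)] There is a point $x_*$ such that, outside any ball centred at $x_*$, $\Psi(t)$ stays bounded in $C^1$.
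\item[(iii)] The norms $\|u(t)\|_{L^\infty}$ and $\|\Psi(t)\|_{L^3}$ stay bounded on $[0,T_*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
One may take $\bar\Psi=1/4\pi$. For pullers with $\gamma>0$, this state is linearly stable in boxes of every size, and the relative entropy of every solution decreases \cite{AO,CDG1}. Neither fact prevents blow-up.
\end{remark}

\begin{remark}
On $\RR^3$, the system with $\nu=0$ is invariant under $\Psi\mapsto\lambda\Psi(\lambda t,\lambda x,p)$. This scaling preserves the norms in (iii), so bounding them does not give a continuation criterion. The rate in (i) is arbitrarily close to the self-similar one.
\end{remark}

\begin{remark}
The case $\nu>0$ remains open. Our data contain regions of vacuum, which diffusion would fill at once. They are not close to $\bar\Psi$ in smooth norms, and we do not claim that the blow-up is stable. For spheres ($\gamma=0$), $\Psi$ is constant along trajectories, so the concentration cannot blow up. The case of flat discs ($\gamma=-1$) is excluded by our method.
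\end{remark}

\begin{remark}
The idea of a structure that builds a smaller and faster copy of itself goes back to Tao \cite{Tao}. Cascades in which each scale amplifies the next were developed for incompressible fluids by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. They have recently led to blow-up for the unforced Euler equations from smooth data; see \cite{ABC} and the exposition \cite{Zheng} of the construction by OpenAI. We borrow this general scheme. Those works amplify oscillatory layers, whereas we compress beams of particles. In kinetic theory, the closest results we know are the one-scale focusing solutions of \cite{BCP,Zh}, which stay smooth, and the blow-up for the Landau equation with very hard potentials in \cite{BCG}, which has a hydrodynamic origin.
\end{remark}

\subsection{Key ideas}
The solution is the sum of a smooth background and of infinitely many beams with disjoint supports. A beam depends on three small numbers $\ell\ll\delta\ll\theta$. It is a cone of swimmers of opening $\theta$, aimed at a target that moves at the swimming speed in a perpendicular direction. The swimmers miss the target by a distance of order $\ell$. They leave an empty ball of radius $\ell$ around it, near which the concentration is of order $\delta^2/\ell$. The construction rests on three facts.
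\begin{itemize}
\item[i)] \emph{The beam hardly feels its own flow.} Its swimmers pass the ball quickly, and the concentration decays like the inverse square of the distance. The total effect is of order $\delta^2$, up to powers of $\theta$. This is the three-dimensional dispersion familiar from \cite{BD}.
\item[ii)] \emph{A swimmer travelling inside the ball feels this flow as long as the beam lasts.} For $\gamma\ne0$ the flow does not preserve phase-space volume. Given enough time, it can contract three of the five directions by a factor close to $e^{-1/\theta}$.
\item[iii)] \emph{The flow in the ball can be programmed} through the profile of the beam. We use this freedom to keep the other two directions neutral, and finally to turn them into a cone converging to one point.
\end{itemize}
The next beam travels inside the ball. It enters wide and extremely faint, which makes the initial datum smooth. It leaves as a dense beam of thickness $e^{-1/\theta}$, and the process repeats.

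The focusing in iii) must be accurate at this new scale, far below all the error terms. We therefore impose it exactly, as a finite system of equations on the Taylor coefficients of the flow map. Section~\ref{sec:control} shows that a limit system has a nondegenerate solution. It uses the averaging of oscillatory forces in mechanical systems \cite{Bu} and a saturation argument in the spirit of \cite{AS}.

Section~\ref{sec:beams} constructs the beams, treating their self-interaction as a given small error. Section~\ref{sec:self} estimates this error. There the beam is a thin shell, and we need the better regularity of its flow in tangential directions, as for vortex patches \cite{Ch,BC}. A fixed point argument concludes the proof in Section~\ref{sec:proof}.

\section{A control problem for a single swimmer}\label{sec:control}

This section is finite-dimensional. For $Z=(y,w,\eta)\in\RR^2\times\RR^2\times\RR$ and $\tau\in[0,1]$, consider
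\begin{equation}\label{ctrl}
y'=w,\qquad w'=F(\tau,y),\qquad\eta'=H(\tau,y)-\tfrac12q(w),\qquad q(w)=2w_1^2+w_2^2 .
\end{equation}
This system will describe a swimmer in the empty ball, with transverse position $y$, transverse velocity $w$ and longitudinal position $\eta$. A beam can only produce controls of the form
\begin{equation}\label{FH}
F[\phi]=\Big(\tfrac12\pa_1\big(\pa_1^2+(1+\gamma)\pa_2^2\big)\phi,\ -\gamma\,\pa_1^2\pa_2\phi\Big),\qquad H[\phi]=-\pa_1^2\phi,
\end{equation}
with $\Delta^2\phi=0$. We call $\phi$ \emph{admissible} if it is a smooth function of $\tau$, supported in $[\frac13,\frac23]$, with values in a finite-dimensional space of biharmonic polynomials in $y$.

Let $\phi,\phi^1$ be admissible. Let $S=(S^y,S^w,S^\eta)$ be the time-one map of \eqref{ctrl} with control $(F[\phi],H[\phi])$. The trajectory starting from $Z=0$ is called \emph{central}. Along it, set $Y(\tau)=\pa y(\tau)/\pa y(0)$, and let $\Xi$ solve the linearised system with zero initial value and source $-\sqrt2\,(0,F[\phi^1],H[\phi^1])$.

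Fix an integer $R\ge2$. We say that $(\phi,\phi^1)$ is a \emph{contraction step} if
\begin{gather}
S^y(y,0,0)=y+O(|y|^2),\qquad(S^w,S^\eta)(y,0,0)=O(|y|^{R+1}),\label{C1}\\
\pa_wS^w(0)\in\RR\,\mathrm I,\qquad\pa_wS^\eta(0)=0,\label{C2}\\
\int_0^1\pa_1H[\phi](\tau,y(\tau))\dd\tau=0,\qquad\Xi^w(1)=0,\qquad\Xi^\eta(1)=-1,\label{C3}
\end{gather}
where the integral is taken along the central trajectory. Conditions \eqref{C3} will prescribe the small rates of contraction. We say that $(\phi,\phi^1)$ is a \emph{focusing step} if
\begin{equation}\label{Foc}
(S^y,S^\eta)(y,0,0)=O(|y|^{R+1}),\qquad S^w(0)=0 .
\end{equation}
Each of the two notions is a finite system of scalar equations, which we write $\cE=0$.

\begin{proposition}\label{prop:control}
Let $\gamma\notin\{-1,0\}$. For each type of step there is an affine family $c\mapsto(\phi_c,\phi_c^1)$ of admissible pairs such that $\cE(0)=0$ and $D\cE(0)=\mathrm I$. For $c=0$, the central trajectory satisfies $|y|<\frac14$. In the contraction step, $Y$ is invertible on $[0,1]$ and $\pa_wS^w(0)$ is a positive multiple of $\mathrm I$. In the focusing step, $Y$ is invertible on $[0,1)$.
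\end{proposition}

\subsection{Enlarging the set of controls}
Three kinds of biharmonic polynomials will be used.
\begin{itemize}
\item[(a)] The cubic $\phi_0=-\frac16y_1^3+\frac1{2(1+\gamma)}y_1y_2^2$ gives $(F,H)=(0,y_1)$.
\item[(b)] Homogeneous quartics give every linear map $F$. Indeed, with $\phi_{ij}=\pa_1^i\pa_2^j\phi$,
\[
\nabla F=\begin{pmatrix}\frac12(\phi_{40}+(1+\gamma)\phi_{22})&\frac12(\phi_{31}+(1+\gamma)\phi_{13})\\-\gamma\phi_{31}&-\gamma\phi_{22}\end{pmatrix},
\]
and $\phi_{04}$ remains free to ensure $\Delta^2\phi=0$.
\item[(c)] The harmonic polynomial $\phi=\operatorname{Re}(y_1+iy_2)^{k+3}$ gives an $F$ that is homogeneous of degree $k\ge0$, with $F_1=-\frac\gamma2\pa_1^3\phi\neq0$.
\end{itemize}
Let $I_0=(\frac13,\frac12)$ and $I_1=(\frac12,\frac23)$.

\begin{lemma}\label{lem:approx}
Let $(F_c,H_c)$ be polynomial controls of bounded degree, smooth in $(\tau,c)$. Assume that they are the sum of a fixed admissible control supported in $I_0$ and of controls supported in a compact subset of $I_1$. Assume that the flow is defined on $[0,1]$ for $(Z,c)$ in a compact neighbourhood of $0$.

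Then there is a sequence of smooth families of admissible controls, unchanged on $I_0$, whose time-one maps converge to the given one in every $C^k$ norm in $(Z,c)$. The components $y(\tau)$ converge in the same norms, uniformly in $\tau$.
\end{lemma}

\begin{proof}
For polynomial pairs $\cK=(F,H)$ and $\cK'=(F',H')$, define the symmetric product
\[
\langle\cK,\cK'\rangle=\big(F\cdot\nabla F'+F'\cdot\nabla F,\ \ F\cdot\nabla H'+F'\cdot\nabla H+q(F,F')\big),
\]
where $q(\cdot,\cdot)$ is the polar form of $q$. Let $\mathcal A_0$ be the space of pairs \eqref{FH} with $\phi$ a biharmonic polynomial. Let $\mathcal A_{i+1}$ be spanned by $\mathcal A_i$ and by the products $\langle\cK,\cK'\rangle$ for which $\cK$, $\cK'$ and $\langle\cK,\cK\rangle$ belong to $\mathcal A_i$. Set $\mathcal A=\bigcup_i\mathcal A_i$.

\emph{Step 1: $\mathcal A$ contains all polynomial pairs.}
A pair $(0,f)$ has zero square, and $\langle(0,f),(F,H)\rangle=(0,F\cdot\nabla f)$. By (a) and (c), $\mathcal A$ contains a pair $(0,f)$ with $f\ne0$ homogeneous of any given degree. By (b), the space of all $f$ with $(0,f)\in\mathcal A$ is invariant under the operators $D_\sA=(\sA y)\cdot\nabla$, where $\sA$ is any matrix. These act irreducibly on homogeneous polynomials of each degree. Hence $(0,f)\in\mathcal A$ for every $f$.

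We may now ignore the second component. The square of a linear field is linear, so the space of first components is invariant under $T_\sA F=D_\sA F+\sA F$. Since $[D_\sA,D_\sB]=-D_{[\sA,\sB]}$, we have
\[
T_{[\sA,\sB]}F+[T_\sA,T_\sB]F=2[\sA,\sB]F .
\]
This space is therefore invariant under multiplication by trace-free matrices, hence by all matrices, and hence under every $D_\sA$. By (c) and irreducibility it contains all polynomial fields.

\emph{Step 2: averaging.}
By induction, it suffices to replace one term $f(\tau,c)\langle\cK,\cK'\rangle$ of the control by an $\mathcal A_i$-valued term, where $\cK,\cK',\langle\cK,\cK\rangle\in\mathcal A_i$. Take $\psi\in C_c^\infty(I_1)$ equal to $1$ on the support of $f$. For small $\epsilon$ and large $m$, we use
\[
\tfrac12\epsilon^{-2}\psi^2\langle\cK,\cK\rangle+\pa_\tau J,\qquad J=(J_F,J_H)=\sqrt2\sin(m\tau)\big(\epsilon^{-1}\psi\,\cK-\epsilon f\,\cK'\big).
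\]
In the variables $\tilde w=w-J_F(y)$ and $\tilde\eta=\eta-J_H(y)$, the term $\pa_\tau J$ disappears. We get $y'=\tilde w+J_F$, and the other two equations contain the terms
\[
-(\tilde w+J_F)\cdot\nabla J_F,\qquad-(\tilde w+J_F)\cdot\nabla J_H-\tfrac12q(\tilde w+J_F).
\]
The new vector field is bounded in every $C^k$ in $(Z,c)$, uniformly in $m$. As $m\to\infty$, its flow thus converges to the flow of the averaged field, with all derivatives and uniformly in $\tau$. The averaged field is of the form \eqref{ctrl}, with the extra control
\[
-\tfrac12\epsilon^{-2}\psi^2\langle\cK,\cK\rangle+f\langle\cK,\cK'\rangle-\tfrac12\epsilon^2f^2\langle\cK',\cK'\rangle .
\]
The first term cancels, and the last tends to zero with $\epsilon$. The change of variables preserves $y$ and is the identity at $\tau=0$ and $\tau=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:control}}
\emph{Step 1: arbitrary polynomial controls.}
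We prescribe $Y$ and take $F=Y''Y^{-1}y$. For the focusing step, let $Y=f(\tau)\mathrm I$, where $f>0$ on $[0,1)$, $f=1$ near $[0,\frac12]$ and $f=1-\tau$ near $[\frac23,1]$. For the contraction step, let
\[
Y=\exp(f_0\mathrm I+f_1\sA_1+f_2\sA_2),\qquad\sA_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\sA_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $f_0\in C_c^\infty(I_0)$ and $f_1,f_2\in C_c^\infty(I_1)$ are nonzero and have disjoint supports. On $I_0$ this gives $F=k(\tau)y$ with $k\not\equiv0$, which we realise by an admissible control using (b). All variations below are supported in $I_1$ and are denoted by a dot.

Let $\dot F$ be homogeneous of degree $j$. As $F$ is linear, $\dot F$ only changes the terms of degree $j$ in $(S^y,S^w)$. For initial data $(y_0,0,0)$, the variation solves
\[
\dot y''-Y''Y^{-1}\dot y=\dot F(\tau,Yy_0).
\]
Since $Y$ is invertible on $I_1$, we can prescribe $\dot y$ there and read off $\dot F$. Hence the Taylor coefficients of $(S^y,S^w)(\cdot,0,0)$ up to order $R$ can be varied arbitrarily.

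For the contraction step we must also control the trace-free part of $\pa_wS^w(0)$. Let $\Omega=Y'Y^{-1}$, so that $F=(\Omega'+\Omega^2)y$. Then $w-\Omega y$ solves $\zeta'=-\Omega\zeta$. For any compactly supported $\Omega$ it follows that
\[
\pa_yS^y=Y(1),\qquad\pa_yS^w=0,\qquad\pa_wS^w=\tilde Y(1),\qquad\text{where }\tilde Y'=-\Omega\tilde Y,\ \tilde Y(0)=\mathrm I .
\]
For our choice, $\tilde Y=Y^{-1}$ and $Y(1)=\tilde Y(1)=\mathrm I$. A variation $\dot\Omega$ changes these two matrices by $\int Y^{-1}\dot\Omega Y$ and $-\int Y\dot\Omega Y^{-1}$.

Suppose that a linear form $(\Lambda_1,\Lambda_2)$, with $\Lambda_2$ trace-free, annihilates all these variations. Then $Y\Lambda_1Y^{-1}=Y^{-1}\Lambda_2Y$ on $I_1$. Thus $\Lambda_1=\Lambda_2$, and this matrix commutes with $Y^2$, hence with $\sA_1$ and $\sA_2$. It is scalar and trace-free, so it vanishes. Therefore $\pa_yS^y$ and the trace-free part of $\pa_wS^w$ can be varied arbitrarily while $\pa_yS^w$ stays fixed.

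Finally, $H$ does not affect $(y,w)$, and it contributes $\int H(\tau,y(\tau))\dd\tau$ to $S^\eta$. By choosing $H$ on $I_1$ we can give any values to the Taylor coefficients of $S^\eta(\cdot,0,0)$. Its linear part even produces any linear form in $(y(0),w(0))$, because no nonzero solution $y(\tau)$ vanishes on $I_1$.

We conclude that \eqref{C1}--\eqref{C2}, respectively \eqref{Foc}, has a solution at which the differential is onto. We keep a finite-dimensional family of controls on which this differential is invertible.

\emph{Step 2: admissible controls.}
By Lemma~\ref{lem:approx} and the inverse function theorem, a nearby family of admissible controls also has a nondegenerate solution. We replace this family by its tangent affine family. The bound on $y$, the positivity of $\pa_wS^w$ and the invertibility of $Y$ follow from the convergence in the lemma. For the focusing step, this gives invertibility on $[0,\frac23]$, and afterwards $Y$ is affine with $Y(1)=0$.

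\emph{Step 3: the conditions \eqref{C3}.}
On $I_0$ all trajectories satisfy $y''=ky$. Choose $\psi\in C_c^\infty(I_0)$ with $\int k\psi\neq0$, and add to $\phi$ a multiple of $(\psi''-k\psi)\phi_0$. By (a) this leaves $(y,w)$ unchanged. It also leaves $S^\eta$ unchanged, because $\int(\psi''-k\psi)y_1=0$. It changes the integral in \eqref{C3} by an arbitrary amount.

The control $\phi^1$ only affects $\Xi$. At $y=0$, the polynomials $y_1^3$, $y_1^2y_2$ and $y_1^2$ give three independent vectors $(F,H)\in\RR^3$. Using their translates to the central trajectory, we can force the equations for $\Xi^w$ and $\Xi^\eta$ arbitrarily, and so reach any value of $\Xi(1)$.

The enlarged system is block triangular with invertible diagonal blocks. An affine change of $c$ gives $\cE(0)=0$ and $D\cE(0)=\mathrm I$.\qed

\section{Construction of the beams}\label{sec:beams}

From now on $\nu=0$, and we rescale time so that $U_0=1$. The solution will live on an interval $[t_1,0)$. We write $u=K*\sigma$ for the solution of the Stokes system. The kernel satisfies $|\nabla^kK|\le C_k|x|^{-2-k}$. Near the origin it differs by a smooth function from the whole-space kernel $K_0$, which is homogeneous of degree $-2$.

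Swimmers follow the vector field $(p,0)+\cV[u]$ on $\TT^3_L\times\bbS^2$, where $\cV[u]=(u,\bbP_{p^\perp}\bbA(u)p)$. When $\nabla\cdot u=0$,
\begin{equation}\label{div}
\dv\cV[u]=-3\gamma\,p\cdot(p\cdot\nabla)u .
\end{equation}

\subsection{Scales and notation}
Let $A\ge10$ be a large absolute integer. For $N\ge100A$, let $\ell_*(N)$ be a small threshold, which may depend on the data of Theorem~\ref{thm1}. Start from $N_1=100A$ and $\ell_1\le\ell_*(N_1)$, and set
\[
\theta_n=\ell_n^{1/N_n},\qquad\delta_n=\theta_n^A,\qquad\lambda_n=\delta_n/\ell_n,\qquad\kappa_n=\theta_n\delta_n,\qquad\ell_{n+1}=e^{-1/\theta_n}.
\]
Let $N_{n+1}=N_n+1$ if $\ell_{n+1}\le\ell_*(N_n+1)$, and $N_{n+1}=N_n$ otherwise. Then $\ell_n\le\ell_*(N_n)$, $\theta_n\le\theta_1^n$ and $N_n\to\infty$. Define also
\[
R_n=4N_n,\qquad M_n=\Big\lfloor\kappa_n^{-1}\log\frac{\delta_{n+1}^3}{\ell_{n+1}}\Big\rfloor,\qquad T_n=\frac{M_n+1}{\lambda_n},\qquad t_n=-\sum_{j\ge n}T_j .
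\]
Beam $n$ acts on beam $n+1$ during $[t_n,t_{n+1}]$. It performs $M_n$ contraction steps and one focusing step, each of duration $1/\lambda_n$. The contraction undergone by beam $n\ge2$ is $\bar h_n=\exp(\kappa_{n-1}M_{n-1})$. We drop the index when only beam $n$ is involved. Up to absolute constants,
\begin{equation}\label{sizes}
M\sim\theta^{-2}\delta^{-1},\qquad|t_n|\sim T\sim\ell\,\theta^{-2}\delta^{-2},\qquad\bar h\sim\delta^3/\ell .
\end{equation}
Moreover $\bar hT\le\theta^3$ and $\delta\ge\ell^{1/100}$.

We use three conventions for constants.
\begin{itemize}
\item The constants in $\lesssim$ and $O(\cdot)$ may depend on $N$ and on the data.
\item The letter $B$ denotes any bound of the form $\ell_{n-1}^{-C(N)}$, or $C(N)$ if $n=1$. It accounts for all earlier beams.
\item We write $a\preceq b$ if $a\le\theta^{-C}b$ with $C$ independent of $A$ and $N$.
\end{itemize}
For small thresholds $\ell_*$, we have $B\le\theta^{-1/10}$ and $\log(1/\ell)\preceq1$, and $a\lesssim b$ implies $a\preceq b$. Only finitely many exponents $C$ occur. We fix $A$ so large that $a\preceq b$ always implies $a\le\delta^{-1/4}b$.

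Beam $n$ goes through a \emph{waiting phase} $t<t_{n-1}$, a \emph{compression phase} $t_{n-1}\le t<t_n-T/\theta$, and a \emph{crossing phase} $t_n-T/\theta\le t\le0$. The first beam only has a crossing phase.

\subsection{The beams}
Choose orthogonal unit vectors $p_1,p_2$. Obtain $p_{n+2}$ by rotating $p_n$ about $p_{n+1}$ so that $|p_{n+2}-p_n|=4^{-n}$. Then
\begin{equation}\label{dirs}
p_n\cdot p_{n+1}=0,\qquad|p_m-p_n|\ge\tfrac12\,4^{-n}\quad\text{for }m>n .
\end{equation}
Beam $n$ swims in directions close to $p_n$, and its target moves in the direction $V=p_{n+1}$. We use an orthonormal frame in which
\[
p_n=(1,0,1)/\sqrt2,\qquad V=(1,0,-1)/\sqrt2,
\]
and we write $x=(x_\perp,x_3)$. Near $p_n$, parametrise the sphere by $\omega\in\RR^2$ through
\[
p(\omega)=V+d(\omega),\qquad d(\omega)=d_3(\omega)(\omega,1),\qquad d_3(0)=\sqrt2 .
\]
Let $x_n$ be the position of the target at time $t_n$. The swimmer with \emph{label} $(b,\omega)$, where $b=(b_\perp,s)\in\RR^2\times\RR$, is the one located at time $t_n$ at
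\[
x=x_n+(b_\perp,0)-s\,d(\omega),\qquad p=p(\omega).
\]
Thus $s$ is its time of passage and $b_\perp$ its impact parameter. The labels of beam $n$ lie in
\[
\cD=\big\{3\ell\le|b_\perp|\le8\ell,\quad\tfrac18\le\lambda s\le M+\tfrac78,\quad|\omega|\le2\theta\big\}.
\]

\emph{The profile.}
Let $c=(c_0,\dots,c_M)$ with $|c_j|\le1$. To step $j$ we attach the pair $(\phi,\phi^1)=(\phi_{c_j},\phi^1_{c_j})$ of Proposition~\ref{prop:control}. It is of contraction type for $j<M$ and of focusing type for $j=M$.

The operator $\pa_1$ is onto on biharmonic polynomials: integrate in $y_1$ and correct by a function of $y_2$. So there are biharmonic polynomials $\chi,\chi^1$, linear in $\phi,\phi^1$, with
\[
\phi=-\tfrac\alpha4\pa_1\chi,\qquad\phi^1=-\tfrac\alpha4\pa_1^2\chi^1 .
\]
Let $\varpi(y)$ be smooth, equal to $1$ for $|y|\le5$ and to $0$ for $|y|\ge6$. Let $\varphi(\omega)$ be smooth and radial, with integral one and support in $|\omega|\le\frac12$. For $\tau\in[0,1]$ set
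\[
\sg(j+\tau,y,\omega)=\Delta^2(\varpi\chi)\,\varphi(\omega)+\Delta^2(\varpi\chi^1)\,\pa_1\varphi(\omega)+\sg_+(\tau,y,\omega),
\]
and let $\sg=0$ outside these $M+1$ steps. The function $\sg_+\ge0$ is smooth, radial in $y$ and in $\omega$, and supported in $\{\frac14\le\tau\le\frac34,\ 4\le|y|\le7,\ |\omega|\le1\}$. We take it so large that, for all $c$,
\begin{equation}\label{gpos}
\sg\ge1\quad\text{on}\quad\{\tfrac13\le\tau\le\tfrac23,\ 5\le|y|\le6,\ |\omega|\le\tfrac12\}.
\end{equation}
The first two terms vanish outside this set, so $\sg\ge0$. The intended density in label space is
\[
G(b,\omega)=\sa\,\sg(\lambda s,\,b_\perp/\ell,\,\omega/\theta),\qquad\sa=\frac{\delta^2}{\ell\theta^2}.
\]

\emph{The unknowns.}
The true density will be $G+f_n(t)$. Let $\|\cdot\|_*$ be the $C^{1,1/N}$ norm in the \emph{scaled labels} $(b/\ell,\omega/\delta)$. For $n\ge1$, let $\cC_n$ be the set of continuous functions $f_n(t,b,\omega)$, $t\in[t_1,0]$, which are supported in $\cD$ and satisfy
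\[
\sup_t\|f_n(t)\|_*\le\delta^{1/2}\sa .
\]
For the background, multiply $\bar\Psi$ by a cut-off function. This gives a smooth $\Psi^\flat\ge0$ which equals $\bar\Psi$ for $|x-x_0|\ge\eps$, vanishes on a small ball $|x-x_0|\le4\varrho_0$, and satisfies $\|\Psi^\flat-\bar\Psi\|_{L^3}\le\eps/2$. Let $\cC_0$ be the set of continuous functions $f_0(t,x,p)$ which vanish for $|x-x_0|\le3\varrho_0$ and are bounded in $C^{1,1/2}_{x,p}$ by a fixed large multiple of $\|\Psi^\flat\|_{C^{1,1/2}}$.

\emph{The induction.}
Fix $f=(f_n)_{n\ge0}\in\cC=\prod_n\cC_n$. Set $\Psi_0=f_0$ and $x_1=x_0$. Suppose that $x_n$ and $\Psi_0,\dots,\Psi_{n-1}$ are defined, with stresses $\sigma_j$ and velocities $u_j$. For $j\ge1$ let
\[
\varrho_j(t)=\theta_j\big(\dist(t,\{t_j,0\})+1/\lambda_j\big)\ge\ell_j .
\]
Define $\tilde u_j$ like $u_j$, but with $K$ smoothly cut off so that it vanishes for $|x|\le\varrho_j/2$ and is unchanged for $|x|\ge\varrho_j$. Let $v_n=\sum_{j<n}\tilde u_j$. The target follows the curve
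\[
\dot z_n=p_{n+1}+v_n(t,z_n),\qquad z_n(t_n)=x_n,
\]
and we set $x_{n+1}=z_n(t_{n+1})$.

The \emph{reference flow} $\cX_t=(x_t,p_t)$ sends a label to the state at time $t$ of the corresponding swimmer, moving in the velocity field $v_n$. If $n\geq2$, this field is replaced by $v_{n-1}+u_{n-1}$ on $[t_{n-1},t_n]$. We write
\[
(X_n,P_n)(t)=\cX_t(0,0),\qquad\cP_n(t)=x_t(\cD).
\]
Finally, with $c$ given by Proposition~\ref{prop:tuning} below, $\Psi_n(t)$ is the push-forward of $G+f_n(t)$ by $\cX_t$. Its total variation is $\lesssim\sa\,\ell^2\theta^2T\preceq\ell^2$.

The remaining results of this section are proved together by induction on $n$. At rank $n$, Proposition~\ref{prop:tuning} is the last to be used. We present it early because it explains the purpose of the others.

\subsection{Far fields}
We say that a curve $(X,P)$ \emph{follows $v$ with error $\epsilon$} if, for all $t$ and $t'$,
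\[
|\dot X-P-v(t,X)|\le\epsilon,\qquad\Big|P(t)-P(t')-\int_{t'}^t\bbP_{P^\perp}\bbA(v)P\Big|\le\epsilon .
\]

\begin{lemma}\label{lem:far}
\begin{enumerate}
\item[(i)] One has $\|v_n\|_{C^{R+4}}\le B$, and for $n\ge1$
\[
\sup_t\big(\|\tilde u_n\|_\infty+|t|\,\|\nabla\tilde u_n\|_\infty\big)+\int_{t_1}^0\big(\|\nabla\tilde u_n\|_\infty+|t|\,\|\nabla^2\tilde u_n\|_\infty\big)\dd t\preceq\delta .
\]
\item[(ii)] Let $(X,P)$ be the difference of two curves that follow $v_n$ with error $\epsilon$. For $t\le t'<0$,
\[
|\dot X(t)-P(t')|+|P(t)-P(t')|\le\tfrac1{20}\big(|P(t')|+|X(t')|/|t'|\big)+C\epsilon .
\]
\item[(iii)] In the crossing phase, for $|b|\lesssim T$ and $|\omega|\le2\theta$, the position $\xi=x_t-z_n(t)$ satisfies
\begin{equation}\label{free}
\xi=(b_\perp,0)+(t-t_n-s)\,d(\omega)+O(\ell^{3/2}),\qquad p_t=p(\omega)+O(\ell^{3/4}).
\end{equation}
The $\omega$-derivatives of the remainders obey the same bounds.
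\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on the total variation gives $\|\nabla^k\tilde u_n\|_\infty\le C_k\theta^{-C}\ell^2\varrho_n^{-2-k}$. Moreover $|t|\le2T+\varrho_n/\theta$. The four quantities are therefore $\preceq\ell^2\lambda^2+\ell^2T\lambda^3\preceq\delta$.

(ii) By (i), for $\ell_1$ small, the number
\[
\epsilon_*=\sup_t|t|\,\|\nabla v_n\|_\infty+\int\big(\|\nabla v_n\|_\infty+|t|\,\|\nabla^2v_n\|_\infty\big)\dd t
\]
is as small as we wish, uniformly in $n$. Let $m$ be the supremum of $|P(s)|+|X(s)|/|s|$ on $[t,t']$. The equations bound the left-hand side by $C(\epsilon_*m+\epsilon)$ on this interval. Integrating $\dot X$ then gives $m\le2(|P(t')|+|X(t')|/|t'|)+C(\epsilon_*m+\epsilon)$, and the claim follows.

(iii) If $n\ge2$, formula \eqref{free} at rank $n-1$ shows that, during this phase, $\cP_{n-1}(t)$ is at distance at least $1/(20\lambda_{n-1})$ from $x_n$. So the reference field near $x_n$ is $v_n$ throughout the phase. We have $\dot\xi=p_t-V+O(B|\xi|)$ and $\dot p_t=O(B)$, over a time at most $3T/\theta$. The remainders are thus $O(BT^2\theta^{-2})$ and $O(BT\theta^{-1})$. The differentiated equations give the same bounds for the $\omega$-derivatives.
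\end{proof}

In particular $\xi_\perp=b_\perp+\xi_3\omega+O(\ell^{3/2})$, so beam $n$ never meets the ball $|\xi|\le2\ell$ during its crossing phase.

\subsection{Exact tuning}
For $y\in\RR^2$ let $\hat y=(y_1,y_2,y_1)$, so that $\hat y\perp V$ and $|\hat y|^2=q(y)$. Near the target we use the coordinates $Z=(y,w,\eta)$ defined by
\begin{equation}\label{tube}
x=z_n(t)+\ell\big(\hat y-\sqrt2\,\delta\eta\,e_3\big),\qquad p=\delta\hat w+\sqrt{1-\delta^2q(w)}\;V,
\end{equation}
and we write $\sn=(w,\eta)$. Step $j$ is the time interval $t=t_n+(j+\tau)/\lambda$, $\tau\in[0,1]$. Let $S_j$ be the flow map over this step, in these coordinates, of a swimmer in the field $v_n+u_n$. Central trajectories and $Y$ are defined as in Section~\ref{sec:control}.

\begin{proposition}\label{prop:tuning}
There is a choice of $c$, depending continuously on $f$, with the following properties.
\begin{enumerate}
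\item[(i)] In each step the central trajectory satisfies $|y|<\frac13$. Near $Z=0$, the flow and its inverse are $O(1)$ in $C^{R+1}$.
\item[(ii)] The map $S_M$ satisfies \eqref{Foc}. For $j<M$, in the variables $(y,\sn)$,
\begin{equation}\label{Sj}
S_j(0)=0,\qquad DS_j(0)=\begin{pmatrix}\mathrm I&*\\0&e^{-\kappa}\mathrm I\end{pmatrix},\qquad S_j^\sn(y,0)=O(|y|^{R+1}).
\end{equation}
\item[(iii)] Let $\vartheta=1$ if $j<M$, and $\vartheta=1-\tau$ if $j=M$. Along the central trajectory,
\[
|Y(\tau)^{-1}|\lesssim\vartheta^{-1},\qquad\Big|\frac{\pa\eta(\tau)}{\pa y(0)}\Big|\lesssim\vartheta,\qquad\frac{\pa Z(\tau)}{\pa\eta(0)}=e_\eta+O(\kappa).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the flow in the empty ball.}
For $|x|\le1$, define
\[
U(\tau,x)=\delta^{-2}\big[(v_n+u_n)(t,z_n+\ell x)-v_n(t,z_n)\big].
\]
Let $\cU[\phi]=\sqrt2\,(\pa_2^2\phi,-\pa_1\pa_2\phi,\Delta\phi)$, seen as a function of $x_\perp$. We claim that, in step $j$,
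\begin{equation}\label{needle}
\big\|U-\cU[\phi_{c_j}]\big\|_{C^{R+2}}+\big\|\theta^{-1}\pa_3U-\cU[\phi^1_{c_j}]\big\|_{C^{R+2}}\lesssim\theta^{1/2}.
\end{equation}

The ball $|x|\le2$ is empty, so all derivatives can be put on the kernel. We drop $v_n$, replace $K$ by $K_0$, and replace $\cX_t$ by the leading terms of \eqref{free}. As the total variation of the beam is $\preceq\ell^2$, this changes $U$ by $O(\ell^{1/3})$ in $C^{R+3}$. The contribution of $G$ is then $K_0*\Sigma$, with
\[
\Sigma(x)=\int\sg\Big(j+\tau-\frac{\delta x_3}{d_3},\ x_\perp-\theta x_3\omega,\ \omega\Big)\frac{p\otimes p}{d_3}\dd\omega ,
\]
where $p$ and $d_3$ are evaluated at $\theta\omega$. On the support of $\Sigma$, the kernel and its derivatives are $O((1+|x_3|)^{-2})$. Furthermore,
\[
\int\big(|\Sigma|+\theta^{-1}|\pa_3\Sigma|\big)\dd x_\perp\lesssim1 .
\]
The contribution of $f_n$ has the same form, with $\sg$ replaced by a function bounded by $\delta^{1/2}$. It is therefore $O(\delta^{1/2})$ in $C^{R+3}$, which is negligible in \eqref{needle}.

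The region $|x_3|\ge\theta^{-1/2}$ contributes $O(\theta^{1/2})$ to both terms of \eqref{needle}. In the remaining region, up to $O(\theta^{1/2})$, the functions $\Sigma$ and $\theta^{-1}\pa_3\Sigma$ equal $2^{-1/2}p_n\otimes p_n$ times
\[
\int\sg\dd\omega=\Delta^2(\varpi\chi)+\int\sg_+\dd\omega\qquad\text{and}\qquad-\int\omega\cdot\nabla_y\sg\dd\omega=\Delta^2\pa_1(\varpi\chi^1),
\]
respectively. These do not depend on $x_3$. For a function $\zeta(x_\perp)$, the stress $2^{-1/2}\Delta^2\zeta\;p_n\otimes p_n$ generates the Stokes flow $\cU[\psi]$, where $\psi=-\frac\alpha4\pa_1\zeta$. Indeed,
\[
-\Delta\cU[\psi]-\sqrt2\,\nabla\pa_1\Delta\psi=-\sqrt2\,\Delta^2\psi\,(1,0,1).
\]
For the term $\int\sg_+\dd\omega$, we take for $\zeta$ its convolution with the fundamental solution of $\Delta^2$. This function is radial and biharmonic for $|x_\perp|<4$, hence quadratic there, and so it produces no flow in the ball. This proves \eqref{needle}.

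The field $U$ is affine in $c$, and the errors coming from $G$ are bounded by multiples of $\|\sg\|_{C^2}$. Hence \eqref{needle} also holds for the differentials in $c$, with respect to the norm $\max_j|c_j|$.

\emph{Step 2: the motion in the ball.}
In the coordinates \eqref{tube}, the equations of motion are
\[
y'=w+O(\delta),\qquad\hat w'=\bbP_{V^\perp}\bbA(U)V+O(\delta),\qquad\eta'=V\cdot U-\tfrac12q(w)+O(\delta^2).
\]
The remainders are smooth functions of $w$, $U$ and $\nabla U$. The variable $\eta$ enters only through $U$, with $\pa_\eta U=-\sqrt2\,\kappa\,\theta^{-1}\pa_3U$. The plane $V^\perp$ is spanned by $p_n$ and $e_2$. For $U=\cU[\phi]$ both $V\cdot\nabla$ and $p_n\cdot\nabla$ act as $2^{-1/2}\pa_1$, and a direct computation gives
\[
V\cdot U=H[\phi],\qquad2^{-1/2}p_n\cdot\bbA(U)V=F_1[\phi],\qquad e_2\cdot\bbA(U)V=F_2[\phi].
\]
By \eqref{needle}, for $|y|\le\frac12$ and bounded $\sn$, the following convergences hold as $\ell\to0$, uniformly in $j$ and together with the differentials in $c$:
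\begin{itemize}
\item the vector field tends in $C^{R+1}$ to that of \eqref{ctrl};
\item $\kappa^{-1}$ times its $\eta$-derivative tends to $-\sqrt2\,(0,F[\phi^1],H[\phi^1])$;
\item $\sqrt2\,p\cdot(p\cdot\nabla)U$ tends to $\pa_1H[\phi]$.
\end{itemize}
In particular, $\kappa^{-1}(\pa Z(\tau)/\pa\eta(0)-e_\eta)$ tends to $\Xi(\tau)$.

\emph{Step 3: solving the equations.}
We impose \eqref{Foc} on $S_M$. For $j<M$ we impose \eqref{C1} and \eqref{C2} on $S_j$, together with
\begin{equation}\label{C3bis}
\sqrt2\int_0^1p\cdot(p\cdot\nabla)U\dd\tau=\frac{\sqrt2\,\theta}\gamma,\qquad\frac{\pa_\eta S_j^w(0)}\kappa=0,\qquad\frac{\pa_\eta S_j^\eta(0)-1}\kappa=\frac{e^{-\kappa}-1}\kappa .
\end{equation}
Write these equations as $\cE_j(c)=0$. By Step 2, $\cE_j(c)-\cE(c_j)$ is $o(1)$ in $C^1$, uniformly in $j$. So $c\mapsto(c_j-\cE_j(c))_j$ is a contraction on a small ball of the norm $\max_j|c_j|$. Its fixed point is $o(1)$ and depends continuously on $f$.

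By Proposition~\ref{prop:sep}, $v_n$ coincides with $\sum_{j<n}u_j$ near the target, so it is divergence-free there. Liouville's formula, \eqref{div} and \eqref{C3bis} give $\det DS_j(0)=e^{-3\kappa}$. The matrix $DS_j(0)$ is block triangular, with diagonal blocks $\mathrm I$, $\pa_wS_j^w(0)$ and $e^{-\kappa}$. The middle block is a positive multiple of $\mathrm I$, so it equals $e^{-\kappa}\mathrm I$. This proves (ii).

Statements (i) and (iii) follow from the convergence to the limit system. Near the end of the last step we also use that $Y$ and $\pa\eta/\pa y(0)$ vanish exactly at $\tau=1$, while $Y'$ is close to a constant invertible matrix.
\end{proof}

\subsection{The reference flow}
If $t$ belongs to step $j$ of beam $n-1$, set $h(t)=\exp(\kappa_{n-1}(M_{n-1}-j))$. Set $h=\bar h$ in the waiting phase, and $h=1$ for $t\ge t_n$. Thus $h(t)$ is the contraction that beam $n$ has yet to undergo. We also introduce the weight
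\[
r=|t-t_n-s|+\ell .
\]
On $\cD$ it is comparable to $|\xi|+\ell$ in the crossing phase, and to $t_n-t$ before. Note that $r\ge1/B$ whenever $h>1$. We denote the blocks of $(D\cX_t)^{-1}$ by $\pa_xb,\pa_pb,\pa_x\omega,\pa_p\omega$, and view them as functions of the label.

\begin{proposition}\label{prop:flow}
\begin{enumerate}
\item[(i)] One has $\cX_t(b,\omega)=\Theta_t(h(t)b,\omega)$, where $\Theta_t$ is a diffeomorphism defined on the ball of radius $\theta^{2/3}$. The derivatives of $\Theta_t$ and $\Theta_t^{-1}$ up to order $N+1$ are bounded by $B$.
\item[(ii)] On $\cD$, $\ |\pa_\omega x_t|+|\pa_pb|+|\pa_\omega\pa_pb|\le Br$. For $t<t_n$ and $1\le k\le N$, $\ |\pa^k_\omega x_t(0,\omega)|\le B(t_n-t)$.
\item[(iii)] In the compression phase, the three vectors $h^{-1}\pa_sx_t$ and $(t_n-t)^{-1}\pa_{\omega_i}x_t$, taken at the label $0$, form a matrix whose inverse is bounded by $B$.
\end{enumerate}
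\end{proposition}

\begin{proof}
The case $n=1$ only involves $t\ge t_n$. For $n\ge2$, a prime refers to beam $n-1$.

(i) For $t\ge t_n$ this follows from Lemma~\ref{lem:far}(i). Let now $t$ belong to step $i$ of beam $n-1$, and let $\mathsf D_\beta(y,\sn)=(y,\beta\sn)$.

Consider a map $\Phi$ with $\Phi(0)=0$ and $\Phi^\sn(y,0)=O(|y|^{R'+1})$. We claim that for $1\le\beta\le\bar h$, on the ball $|Z|\le\theta^{1/2}$,
\begin{equation}\label{conj}
\|\mathsf D_\beta\circ\Phi\circ\mathsf D_\beta^{-1}\|_{C^{N+1}}\lesssim\|\Phi\|_{C^{R'+1}} .
\end{equation}
Indeed, write $\Phi^\sn(y,\sn)=\Phi^\sn(y,0)+Q(y,\sn)\sn$. The second term becomes $Q(y,\sn/\beta)\sn$, which is harmless. The first is multiplied by $\beta\le\theta^{-N}$, and this is compensated by $\theta^{(R'-N)/2}\le\theta^N$.

Let $\beta_j=e^{\kappa'(j-i)}$ for $i\le j\le M'$, so that $\beta_{M'}=h(t)$. By \eqref{Sj} and \eqref{conj}, the maps $\mathsf D_{\beta_{j+1}}S_j\mathsf D_{\beta_j}^{-1}$ are $O(1)$ in $C^{N+1}$. They fix $0$, with differential $\left(\begin{smallmatrix}\mathrm I&*\\0&\mathrm I\end{smallmatrix}\right)$. In the norm $|y|+CM'|\sn|$, they have Lipschitz constant $1+O(1/M')$ on a ball of radius $\theta^{1/2}$. Compositions of at most $M'$ of them are thus defined on a ball of radius $\theta^{1/2}/B$, and have differential $O(M')$. By variation of constants, their higher derivatives are bounded by powers of $M'$, hence by $B$. The same holds for the inverses.

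Next, compose $S_{M'}$ with the change from the coordinates $Z$ at time $t_n$ to the labels $(\omega,b)$. By \eqref{Foc}, the resulting map fixes $0$, and its $b$-component is $O(B|y|^{R'+1})$ on $\{\sn=0\}$. So \eqref{conj} applies with $\beta=h(t)$. The differential at $0$ is block triangular, and its diagonal blocks have inverses bounded by $B$. Composing all these maps with the flow from $t$ back to the beginning of step $i$, we obtain $\Theta_t^{-1}$ and the stated bounds.

In the waiting phase, we compose further with the flow of $v_n$. Its differential is $O(1/|t_{n-1}|)$ by Lemma~\ref{lem:far}(ii), and its Jacobian determinant is of order one by Lemma~\ref{lem:far}(i). Variation of constants bounds the higher derivatives by $B$.

(ii) If $h>1$, then $r\ge1/B$ and (i) suffices. If $h=1$, the quantities to be estimated have time derivatives bounded by $B$. At time $t_n$, those in the first estimate are $O(T)$, and those in the second vanish. This settles all cases except the first estimate in the crossing phase.

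There we use \eqref{free}, which gives $\pa_\omega x_t=O(r)$. For the leading terms of \eqref{free} we have $b_\perp=\xi_\perp-\xi_3\omega$ and $s=t-t_n-\xi_3/d_3$, so that $\pa_pb$ and $\pa_\omega\pa_pb$ are $O(r)$. Linearising the equations of motion between $t$ and $t_n$ shows, as in Lemma~\ref{lem:far}(iii), that the corrections are $O(BT^2\theta^{-2})=O(\ell)$.

(iii) We work in the coordinates $Z$ of beam $n-1$. At the beginning of each step, the vectors $\pa_{\omega_i}\cX_t(0)$ span the plane $\{\sn=0\}$, with bounds $B$. By Proposition~\ref{prop:tuning}(iii), their spatial projections, divided by $t_n-t$, remain a basis with bounds $B$ of a plane which is a graph over $y$ of slope $O(1)$.

At time $t_n$, the vector $\pa_s\cX_t(0)$ is the displacement $-(p_n-p_{n+1})$ in $x$. Since $p_n\cdot(p_n-p_{n+1})=1$, it reads
\[
-(\ell'\delta')^{-1}\big(e_\eta+O(\delta')\big).
\]
The flow within one step preserves this form. Modulo the plane spanned by the $\pa_{\omega_i}\cX_t(0)$, each contraction step acts exactly as the scalar $e^{-\kappa'}$. Therefore $h^{-1}\pa_s\cX_t(0)$ has this form, modulo that plane, throughout the phase. Its spatial projection is transverse to the graph, and (iii) follows.
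\end{proof}

We record a consequence. By (i), (ii) and \eqref{sizes}, the set $\cP_n(t)$ always lies within $\theta^{1/2}$ of $X_n(t)$. Before the crossing phase, more precisely,
\begin{equation}\label{radius}
|x-X_n(t)|\le B(hT+\theta r)\le B\theta\,(t_n-t)\qquad\text{for }x\in\cP_n(t).
\end{equation}

\subsection{Separation of the beams}
\begin{proposition}\label{prop:sep}
Let $1\le j<n$. Then
\[
\dist(X_n(t),\cP_j(t))\ge2\varrho_j(t),
\]
except possibly when $j=n-1$ and $t\in[t_{n-1},t_n]$. In that case the distance is at least $\ell_j$. All the sets $\cP_n(t)$ lie in the ball $|x-x_0|\le\varrho_0$.
\end{proposition}

\begin{proof}
The last statement holds because all speeds are bounded and $|t_1|$ is small. In the exceptional case, $X_n$ is the central trajectory of Proposition~\ref{prop:tuning}. It stays within $\ell_j$ of the target $z_j$, while the ball of radius $2\ell_j$ is empty.

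In the rest of the proof, parameters without index refer to beam $j$. The curve $(X_n,P_n)$ follows $v_j$ with error $\delta^{1/2}$. Indeed, the fields $\tilde u_i$ with $i\ge j$ are controlled by Lemma~\ref{lem:far}(i). On $[t_{n-1},t_n]$, we have $P_n=p_n+O(\delta_{n-1})$, and $u_{n-1}=O(\delta_{n-1}^2)$ along the curve. For the same reason, if $j\ge2$, both $(X_n,P_n)$ and $(X_j,P_j)$ follow $v_{j-1}$ with error $\delta_{j-1}^{1/2}$.

\emph{The crossing phase of beam $j$.}
This phase is so short that
\[
P_n=p_n+O(\delta^{1/2}),\qquad\dot X_n-\dot z_j=p_n-p_{j+1}+O(\delta^{1/2}).
\]
Let first $n=j+1$. For $t\le t_j$, the point $X_n$ is within $O(\delta^{1/2}(t_j-t))$ of $z_j$. By \eqref{free}, beam $j$ is at distance $\gtrsim t_j-t+1/\lambda$ from $z_j$. For $t\ge t_{j+1}$, these two distances are $O(T_{j+1})$ and $\gtrsim1/\lambda$. The claim follows in both cases.

Let now $n\ge j+2$. Then
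\[
X_n-z_j=(t-t_{j+1})(p_n-p_{j+1})+O\big(\delta^{1/2}|t-t_{j+1}|+\ell\big),
\]
while the points of beam $j$ are at $(t-t_j-s)(p(\omega)-p_{j+1})+O(\ell)$ relative to $z_j$. The two chords $p_n-p_{j+1}$ and $p(\omega)-p_{j+1}$ of the unit sphere make an angle whose sine is at least $\frac12|p_n-p(\omega)|$. We also have $t_{j+1}-t_j-s\ge1/(8\lambda)$. By \eqref{dirs}, the distance is $\gtrsim16^{-j}(|t|+1/\lambda)$, which exceeds $2\varrho_j$.

\emph{Earlier times.}
These only occur for $j\ge2$. At $t'=t_j-T/\theta$, the previous formulas give
\[
P_n-P_j=p_n-p_j+O(\delta^{1/2}),\qquad X_n-X_j=t'\big(p_n-p_j+O(\theta)\big).
\]
These errors, and $\delta_{j-1}^{1/2}$, are much smaller than $4^{-j}$. Lemma~\ref{lem:far}(ii), applied to $v_{j-1}$, yields for $t\le t'$
\[
|\dot X_n-\dot X_j-(p_n-p_j)|\le\tfrac14|p_n-p_j| .
\]
Hence $|X_n-X_j|\ge\frac12|p_n-p_j|\,|t|$. We conclude by \eqref{radius} and \eqref{dirs}.
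\end{proof}

Since $\theta_n^{1/2}\ll\ell_j$ for $j<n$, two facts follow. First,
\begin{equation}\label{sep}
\dist(\cP_n(t),\cP_j(t))\ge\ell_j/2\qquad\text{for }1\le j<n .
\end{equation}
Second, the truncations are not seen by beam $n$: on $\cD$, the reference flow is the flow of swimmers in the true field $u_0+\dots+u_{n-1}$. In particular, $\cX_t$ is $C^\infty$ near $\cD$.

\section{Self-interaction of a beam}\label{sec:self}

We now estimate the effect on beam $n$ of the fields $u_m$ with $m\ge n$, which were left out of the reference flow.

\emph{In this section every pointwise bound is also asserted for the H\"older seminorm of exponent $1/N$, on the ball of radius $\ell$ around the point.} This causes little extra work, because $\ell^{-1/N}=\theta^{-1}$. Changing the unit of length or the radius by a factor $\ell^{\pm C}$, or composing with a map of Lipschitz constant $\ell^{-C}$, only costs a factor $\preceq1$. By interpolation, a bound $|\psi|\le m$ with $m\ge\ell^C$ extends to the seminorm as soon as $|\nabla\psi|\le\ell^{-C}$. This applies to all the bounds of Proposition~\ref{prop:flow}.

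\subsection{The flow generated by a beam}
Set $\mu=\delta^2\ell/r^2$.

\begin{lemma}\label{lem:field}
At the points $x_t(b,\omega)$ with $(b,\omega)\in\cD$,
\begin{equation}\label{field}
|u_n|\preceq\mu r,\qquad|\nabla u_n|\preceq\mu,\qquad|\nabla^2u_n|\preceq\frac\mu{h\ell},\qquad|(\pa_\omega x_t\cdot\nabla)\nabla u_n|\preceq\frac\mu{\delta^2}.
\end{equation}
Moreover $\|u_n\|_{L^\infty}\preceq\delta^2$. In the waiting phase, $\|\Psi_n\|_{C^1}+\|u_n\|_{C^2}\le\ell^{3/2}$.
\end{lemma}

\begin{proof}
We have $\Psi_n\circ\cX_t=(G+f_n)/\cJ$, where $\cJ=h^3|\det D\Theta_t|(hb,\omega)$, and $\|G+f_n\|_*\lesssim\sa$. Since $h\ell\le\delta^3$, Proposition~\ref{prop:flow}(i) gives
\begin{equation}\label{Psi}
|\Psi_n|\preceq\frac\sa{h^3},\qquad|\nabla_{x,p}\Psi_n|\preceq\frac\sa{h^4\ell},\qquad|\pa_\omega(\Psi_n\circ\cX_t)|\preceq\frac\sa{h^3\delta}.
\end{equation}
The smooth part of the kernel contributes $\preceq\ell^2$ to $u_n$ and its derivatives, which is negligible. So we may write $\nabla u_n=\cR\sigma_n$, where $\cR$ is a Fourier multiplier of degree zero, and use Lemma~\ref{lem:CZ}.

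\emph{Waiting phase.}
By \eqref{sizes}, the first two bounds in \eqref{Psi} are $\preceq\ell^2\delta^{-10}$. The same bound follows for $u_n$ and its first two derivatives. This is smaller than $\ell^{3/2}$, and \eqref{field} follows because $\mu\ge\mu r\ge\delta^2\ell$.

\emph{Crossing phase.}
By \eqref{free}, the orientations present at a point $\xi$ lie in a set of measure $\lesssim\ell^2(|\xi|+\ell)^{-2}$. Hence
\[
|\sigma_n|+\ell|\nabla\sigma_n|\preceq\frac{\delta^2\ell}{(|\xi|+\ell)^2}.
\]
Split $\sigma_n$ and $\nabla\sigma_n$ into dyadic pieces $|\xi|+\ell\sim r'$. At distance $r$, the piece $r'$ of $\sigma_n$ contributes
\[
\preceq\frac{\delta^2\ell}{r'^2}\min\Big(1,\frac{r'^3}{r^3}\Big)\ \text{ to }\nabla u_n,\qquad\preceq\frac{\delta^2\ell}{r'}\min\Big(1,\frac{r'^2}{r^2}\Big)\ \text{ to }u_n .
\]
Summing, and arguing likewise for $\nabla\sigma_n$, we obtain the first three bounds at every point of space, with $r=|\xi|+\ell$. The fourth follows from $|\pa_\omega x_t|\le Br\preceq\ell\delta^{-2}$.

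\emph{Compression phase.}
Here we take $r=t_n-t$, and we note that $hT\le B\theta r$. By Proposition~\ref{prop:flow}(i) and (ii), the differential of $x_t$ in the variables $(hs,r\omega)$ varies by at most $B\theta$ over the convex hull of $\cD\cup\{0\}$. By Proposition~\ref{prop:flow}(iii), $x_t$ is therefore bi-Lipschitz in these variables, with constant $B$. Changing $b_\perp$ moves $x_t$ by at most $Bh\ell$.

Consequently, two labels of $\cD$ with the same position satisfy
\[
h|s-s'|+r|\omega-\omega'|\le Bh\ell .
\]
The orientations present at a given point thus lie in a set of measure $\preceq(h\ell/r)^2$. With \eqref{Psi} we get
\[
|\sigma_n|\preceq\mu,\qquad|\nabla\sigma_n|\preceq\mu/(h\ell).
\]
By \eqref{radius}, $\sigma_n$ is supported in a ball of radius $r$. The first three bounds follow at every point of space. In both phases, $\mu r\le\delta^2$.

For the last bound we use vector fields tangent to the shell. After dividing lengths by $r$, the map $\omega\mapsto x_t(0,\omega)$ is an immersion with bounds $B$. Extend $\pa_{\omega_i}x_t(0,\omega)$ from this surface as a constant along a fixed normal direction, and cut it off at distance $\theta^{4/5}r$ from $X_n(t)$. By \eqref{radius}, the cut-off equals one on the beam. The resulting field $\sT_i$ satisfies $|\nabla^k\sT_i|\preceq r^{1-k}$ for $k\le3$, and
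\begin{equation}\label{tang}
|\pa_{\omega_i}x_t-\sT_i(x_t)|\preceq hT\qquad\text{on }\cD .
\end{equation}
By the chain rule,
\[
\sT_i\cdot\nabla_x\Psi_n=\pa_{\omega_i}(\Psi_n\circ\cX_t)+(\sT_i-\pa_{\omega_i}x_t)\cdot\nabla_x\Psi_n-\pa_{\omega_i}p_t\cdot\nabla_p\Psi_n .
\]
We multiply by $p\otimes p$ and integrate in $p$. The last term is integrated by parts, using that $\pa_{\omega_i}p_t$ has derivatives bounded by $B$ as a function of $(x,p)$. Together with \eqref{Psi} and \eqref{tang}, this gives
\[
|\sT_i\cdot\nabla\sigma_n|\preceq\mu\,(\delta^{-1}+T/\ell+1)\preceq\mu\delta^{-2}.
\]
The commutator estimate of Lemma~\ref{lem:CZ}, used at scale $r$, yields the same bound for $(\sT_i\cdot\nabla)\nabla u_n$. By \eqref{tang}, replacing $\sT_i$ by $\pa_{\omega_i}x_t$ adds a term $\preceq hT\mu/(h\ell)\preceq\mu\delta^{-2}$.
\end{proof}

\subsection{Evolution in label space}
On $\cD$, define
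\[
\cW=(D\cX_t)^{-1}\,\cV\Big[\sum_{m\ge n}u_m\Big]\circ\cX_t ,
\]
and let $g_n$ solve
\begin{equation}\label{label}
\pa_tg_n+\dv_{b,\omega}(\cW g_n)=0,\qquad g_n(t_1)=G .
\end{equation}
As $\cV$ is linear in $u$, the push-forward of $g_n$ by $\cX_t$ solves the kinetic equation with the full velocity $\sum_{m\ge0}u_m$.

\begin{proposition}\label{prop:self}
The function $g_n$ is nonnegative and stays supported in $\cD$. It satisfies
\[
\sup_t\|g_n(t)-G\|_*\preceq\delta\,\sa .
\]
In particular, $g_n-G\in\cC_n$.
\end{proposition}

\begin{proof}
By \eqref{sep} and the bound on their total variation, the beams $m>n$ generate on $\cP_n(t)$ a field smaller than $\ell^{10}$ in $C^3$. It satisfies \eqref{field} with room to spare. Write $u=\sum_{m\geq n}u_m$, and let $\pa$ stand for any of the scaled derivatives $\ell\pa_b$ and $\delta\pa_\omega$. Using $h\ell\le Br$, Lemma~\ref{lem:field} and Proposition~\ref{prop:flow} give
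\[
|u\circ x_t|+|\pa(u\circ x_t)|\preceq\mu r,\qquad|\nabla u\circ x_t|+|\pa(\nabla u\circ x_t)|\preceq\mu\min\Big(\frac1\delta,\frac r\ell\Big).
\]
The two components of $\cW$ are
\[
\cW^b=\pa_xb\;u+\pa_pb\;\bbP_{p^\perp}\bbA(u)p,\qquad\cW^\omega=\pa_x\omega\;u+\pa_p\omega\;\bbP_{p^\perp}\bbA(u)p .
\]
The blocks of $(D\cX_t)^{-1}$, and their scaled derivatives, are bounded by $B$. For $\pa_pb$ the bound improves to $Br$. Therefore $\cW^b/\ell$, $\cW^\omega/\delta$ and their scaled derivatives are all
\[
\preceq\frac{\mu r}{\ell\delta}=\frac\delta r .
\]
By \eqref{div},
\[
\dv\cW=-3\gamma\,p\cdot(p\cdot\nabla)u-\cW\cdot\nabla\log\cJ .
\]
The first two scaled derivatives of $\log\cJ$ are bounded by $B$. So $\dv\cW$ and its scaled derivatives are $\preceq\delta/r$ as well.

For fixed $s$ we have
\[
\int_{t_1}^0\frac\delta r\dd t\lesssim\delta\log\frac1\ell\preceq\delta ,
\]
and $r$ changes by a bounded factor when the scaled label moves by one unit. The support of $G$ is at scaled distance at least one from the boundary of $\cD$. By continuity in time, the characteristics issued from a neighbourhood of this support move by $\preceq\delta$ in scaled labels, and so they remain in $\cD$.

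We apply Gronwall's lemma along one characteristic, and then along pairs of characteristics at distance at most one. It shows that the flow of $\cW$ and its inverse differ from the identity by $\preceq\delta$ in $C^{1,1/N}$. Likewise, the factor $\exp(-\int\dv\cW)$ differs from $1$ by $\preceq\delta$ in this norm. Since $G\ge0$ is $O(\sa)$ in $C^3$ in the scaled labels, the proposition follows.
\end{proof}

\section{Proof of blow-up for the Saintillan--Shelley model}\label{sec:proof}

\subsection{The fixed point}
Given $f\in\cC$, we define $f'\in\cC$ as follows. For $n\ge1$, let $f_n'=g_n-G_n$, which lies in $\cC_n$ by Proposition~\ref{prop:self}.

For $n=0$, let $f_0'$ solve the linear kinetic equation with initial value $\Psi^\flat$ at time $t_1$, in the velocity field $u_0+\sum_{n\ge1}u_n$. In the terms $n\ge1$ we cut off the kernel at distance $\varrho_0$, which changes nothing for $|x-x_0|\ge2\varrho_0$. This field is bounded in $C^{2,1/2}$, independently of $\ell_1$. If $\ell_1$ is small, so is $|t_1|$, and $f_0'\in\cC_0$.

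We endow each $\cC_n$ with the uniform norm and $\cC$ with the product topology. Then $\cC$ is a closed convex subset of a Fr\'echet space. For each $n$, the functions $f'_n$ are uniformly Lipschitz in the spatial variables and, by their equation, in time. So the image of $f\mapsto f'$ is relatively compact.

This map is also continuous. Suppose that a sequence converges in $\cC$. By induction on $n$, the fields $v_n$, the reference flows, the parameters $c$ and the densities $\Psi_n$ converge. By interpolation with the H\"older bounds, each $u_n$ converges in $C^2$. The contribution of the beams with large index is uniformly small. Hence the solutions of the transport equations converge.

The Schauder--Tychonoff theorem gives a fixed point $f$. For it, $G_n+f_n=g_n\ge0$. Each $\Psi_n$, $n\ge0$, is then nonnegative and solves the kinetic equation with velocity $u=\sum_mu_m$. Set
\[
\Psi=\sum_{n\ge0}\Psi_n .
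\]
On an interval $[t_1,t']$ with $t'<0$, all but finitely many beams are in their waiting phase. By Lemma~\ref{lem:field}, the series for $\Psi$ and $u$ converge there in $C^1$ and $C^2$ respectively. So $\Psi$ is a classical solution of \eqref{SS} on $[t_1,0)$.

\subsection{Proof of Theorem~\ref{thm1}}
Let $\Psi^{in}=\Psi(t_1)$. Each $\Psi_n(t_1)$, $n\ge1$, is the push-forward of $G_n$ by a smooth map, so it is smooth. For $n\ge2$ we have $h(t_1)=\bar h$. The function $(b,\omega)\mapsto G(b/\bar h,\omega)$ varies on scales at least $\bar h\ell\sim\delta^3$. Proposition~\ref{prop:flow}(i) therefore gives, for $k\le N$,
\[
\|\Psi_n(t_1)\|_{C^k}\le B\,\sa\,\bar h^{-3}\delta^{-3k}\le\ell^2\delta^{-8-3k}.
\]
This is at most $\ell_n$ as soon as $N_n\ge(8+3k)A$. Since $N_n\to\infty$, the datum $\Psi^{in}$ is $C^\infty$. By Lemma~\ref{lem:local}, $\Psi$ is the smooth solution issued from it, on all of $[t_1,0)$.

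For every $t$ and every $n\ge1$,
\begin{equation}\label{L3}
\|\Psi_n(t)\|_{L^3}^3=\int g_n^3\,\cJ^{-2}\dd b\dd\omega\preceq\sa^3\ell^2T\preceq\delta^4 .
\end{equation}
The beams lie in the ball $|x-x_0|\le\varrho_0$. For $\ell_1$ small, $\Psi^{in}$ thus has the two required approximation properties, and $|t_1|$ is as small as we wish.

Consider now the time $t_n^*=t_n+1/(2\lambda_n)$, and the labels with
\[
|s-1/(2\lambda)|\le\ell,\qquad5\ell\le|b_\perp|\le6\ell,\qquad|\omega|\le\theta/2 .
\]
On this set $g_n\ge\sa/2$, by \eqref{gpos}. It carries a mass at least $\sa\,\ell^3\theta^2=\delta^2\ell^2$. By \eqref{free}, this mass lies at time $t_n^*$ in a ball of radius $10\ell$. Hence, with an absolute constant $c_*>0$,
\begin{equation}\label{lower}
\|\rho(t_n^*)\|_{L^\infty}\ge c_*\,\frac{\delta_n^2}{\ell_n}=c_*\,\ell_n^{-1+2A/N_n}\longrightarrow\infty .
\end{equation}
The solution blows up at $t=0$. Finally, \eqref{div} gives
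\[
\|\Psi(t)\|_{L^\infty}\le\|\Psi^{in}\|_{L^\infty}\exp\Big(3|\gamma|\int_{t_1}^t\|\nabla u\|_{L^\infty}\Big),
\]
so $\int_{t_1}^0\|\nabla u\|_{L^\infty}\dd t=\infty$. A translation in time completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm2}}
We have $|t_n^*|\ge\ell_n$ and $N_n\to\infty$, so \eqref{lower} implies (i).

For (ii), let $x_*=\lim x_n$. For $t\ge t_{n-1}$, beam $n$ lies within $CT_{n-1}$ of $x_*$. For $t<t_{n-1}$, its $C^1$ norm is at most $\ell_n^{3/2}$. Each single $\Psi_n$ is bounded in $C^1$ on $[t_1,0]$. Outside a given ball around $x_*$, the series for $\Psi$ is therefore bounded in $C^1$.

Statement (iii) follows by summing \eqref{L3} and the bound $\|u_n\|_{L^\infty}\preceq\delta_n^2$ of Lemma~\ref{lem:field}.\qed

\appendix
\section{Reminders on the Cauchy problem and on singular integrals}

\begin{lemma}\label{lem:local}
Let $\nu=0$. Every smooth datum generates a unique maximal smooth solution of \eqref{SS}. Suppose that a classical solution with this datum satisfies
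\[
\sup_{[0,T]}\big(\|\Psi\|_{C^1}+\|u\|_{C^2}\big)<\infty .
\]
Then it coincides with the smooth solution, whose lifespan exceeds $T$.
\end{lemma}

\begin{proof}
For every integer $s\ge0$, $\|\cV[u]\|_{H^s}+\|\dv\cV[u]\|_{H^s}\le C\|\Psi\|_{H^s}$. The usual product and commutator inequalities give
\[
\frac{\mathrm d}{\mathrm dt}\|\Psi\|_{H^s}\le C_s\big(1+\|\Psi\|_{C^1}+\|u\|_{C^2}\big)\|\Psi\|_{H^s}.
\]
For $s\ge4$ this yields local existence in the standard way, as well as continuation while the bracket is bounded. Uniqueness among $C^1$ solutions follows from the $L^2$ estimate for the difference.
\end{proof}

\begin{lemma}\label{lem:CZ}
Let $0<a<1$. Let $\cR$ be a Fourier multiplier on $\RR^3$, homogeneous of degree zero and smooth away from the origin. Let $\psi$ and the vector field $\sT$ be supported in the unit ball. Then
\[
\|\cR\psi\|_{C^a}\le C_a\|\psi\|_{C^a},\qquad\|[\sT\cdot\nabla,\cR]\psi\|_{C^a}\le C_a\|\sT\|_{C^3}\|\psi\|_{C^a}.
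\]
Moreover, $|\nabla^k\cR\psi(x)|\le C_k|x|^{-3-k}\|\psi\|_{L^\infty}$ for $|x|\ge2$.
\end{lemma}

\begin{proof}
The first bound is the classical Schauder estimate, and the last is the decay of the kernel. For the second, write
\[
[\sT\cdot\nabla,\cR]\psi=[\sT^j,\pa_j\cR]\psi+\cR(\psi\dv\sT).
\]
In the kernel of the commutator, expand $\sT(x)-\sT(y)$ to first order at $x$. The linear term gives $\nabla\sT(x)$ times multipliers of degree zero. The remainder has a kernel $O(|x-y|^{-2})$, with $x$-gradient $O(|x-y|^{-3})$. It maps bounded functions supported in the unit ball to $C^a$.
\end{proof}

\end{document}
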